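\documentclass[12pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\rat}{\dashrightarrow}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\B}{\mathbf B}
\newcommand{\Bm}{\mathbf B_-}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[A non-closed diminished base locus]{A big line bundle on a complex fourfold \\ with non-closed diminished base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

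\begin{abstract}
We construct a big line bundle on a smooth complex projective rational fourfold whose diminished base locus is not Zariski closed. The locus consists of two divisors and a countably infinite set of curves. This shows that the pathology found by Lesieutre for big \(\R\)-divisors on fourfolds occurs for Cartier divisors in the same dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let \(D\) be a pseudoeffective \(\R\)-divisor on a smooth complex projective variety \(X\). The points \(x\) at which Nakayama's asymptotic multiplicity \(\sigma_x(D)\) is positive form the \emph{diminished base locus} \(\Bm(D)\), also called the restricted base locus or the non-nef locus~\cite{nakayama},~\cite{elmnp}. It is empty exactly when \(D\) is nef, and on a surface it is the support of the negative part of the Zariski decomposition. In any dimension it is a countable union of subvarieties, only finitely many of which are divisors. Whether it is always Zariski closed was left open in~\cite[\S 1]{elmnp}.

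Lesieutre~\cite{jdlbminus} showed that it need not be. He found a pseudoeffective \(\R\)-divisor on a threefold, and a big \(\R\)-divisor on a fourfold, for which \(\Bm\) is an infinite union of curves. The irrational coefficients are essential to these examples: the curves lie in \(\Bm\) because the divisor has negative degree on them, and these degrees tend to \(0\). For a line bundle this is impossible. The examples therefore say nothing about the base loci of the linear series \(\abs{kL+A}\) attached to a line bundle \(L\), which are the objects that the theory was built to describe.

In this note we show that closedness fails for line bundles as well, with no increase in dimension.

\begin{theorem}
\label{main}
There exist a smooth complex projective rational fourfold \(X\) and a big Cartier divisor \(L\) on \(X\) for which \(\Bm(L)\) is not Zariski closed. More precisely, there are disjoint smooth prime divisors \(S\) and \(E\) such that
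\[
N_\sigma(L) = (2\sqrt5 - 1)\, S + (20 - 2\sqrt5)\, E
\qquad \text{and} \qquad
\Bm(L) = S \cup E \cup \bigcup_{z \in \Sigma} \ell_z ,
\]
where \(\Sigma\) is countably infinite and the \(\ell_z\) are disjoint rational curves, none contained in \(S \cup E\).
\end{theorem}

The number of divisors in a diminished base locus is finite, so the codimension in the next statement is the smallest possible.

\begin{corollary}
\label{codimtwo}
For every \(n \geq 4\), there is a big line bundle on a smooth projective rational \(n\)-fold whose diminished base locus has infinitely many irreducible components of codimension \(2\).
\end{corollary}

It is known that big line bundles can fail to have a Zariski decomposition on every birational model~\cite[Chapter IV]{nakayama}. For \(L\), one cannot even arrange that the positive part has closed non-nef locus.

\begin{corollary}
\label{nozd}
Let \(L\) be as in Theorem~\ref{main}.
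\begin{enumerate}
\item If \(\mu : X^\prime \to X\) is any birational morphism from a smooth projective variety, then \(\Bm(P_\sigma(\mu^\ast L))\) is not closed.
\item The zero loci of the asymptotic multiplier ideals \(\mathcal J(\lVert kL \rVert)\) form an increasing sequence which never stabilizes.
\end{enumerate}
\end{corollary}

The idea of the proof is to make an irrational class appear as the positive part of a rational one. That asymptotic multiplicities of a line bundle can be irrational goes back to Cutkosky~\cite{cutkosky}. We choose \(L\) so that its positive part restricts on \(S\) to an eigendivisor of the kind studied in~\cite{jdlbminus} and~\cite[\S 4]{jdlrelative}. This does not suffice, since the infinitely many base curves of the eigendivisor lie in \(S\), which is itself part of \(\Bm(L)\). We therefore introduce a second divisor \(E\), whose multiplicity has the opposite irrational part. The positive part then has degree exactly \(0\) on a family of curves joining \(S\) to \(E\), and such a curve lies in \(\Bm(L)\) if and only if it meets the diminished base locus of the eigendivisor. The multiplicity along \(E\) is computed using Nagata's conjecture for \(20\) points, which was recently proved~\cite{openai}.

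Section~\ref{prelims} collects the facts we need about \(\Bm\), including a gluing lemma that bounds it from above. We construct the eigendivisor in Section~\ref{threefold} and prove the results above in Section~\ref{examplesect}. Section~\ref{generalsetup} states the construction in a general form and notes what it leaves open.

\section{Preliminaries}
\label{prelims}

We work over \(\C\). In this section \(X\) is a smooth projective variety, and divisors have real coefficients. We write \(\equiv\) for numerical equivalence and \(\B\) for the stable base locus of a \(\Q\)-divisor.

\begin{definition}[\cite{nakayama}, \cite{elmnp}]
The diminished base locus of \(D\) is
\[
\Bm(D) = \bigcup_A \B(D+A),
\]
where \(A\) ranges over the ample divisors for which \(D+A\) is a \(\Q\)-divisor. If \(D\) is big and \(V \subset X\) is an irreducible subvariety, set
\[
\sigma_V(D) = \inf \{ \mult_V \Delta : \Delta \geq 0, \ \Delta \equiv D \}.
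\]
If \(D\) is pseudoeffective, set \(\sigma_V(D) = \lim_{\epsilon \to 0^+} \sigma_V(D + \epsilon A)\) with \(A\) ample. Finally, \(N_\sigma(D) = \sum_\Gamma \sigma_\Gamma(D) \Gamma\), summed over prime divisors, and \(P_\sigma(D) = D - N_\sigma(D)\).
\end{definition}

If \(D\) is not pseudoeffective, then \(\Bm(D) = X\). The following properties are standard.

\begin{proposition}[{\cite[\S\S 1, 2]{elmnp}, \cite[\S 2]{jdlbminus}}]
\label{basic}
The locus \(\Bm(D)\) is a countable union of closed subvarieties. It depends only on the numerical class of \(D\) up to positive scaling, and it contains every curve on which \(D\) is negative. Moreover:
\begin{enumerate}
\item A point \(x\) lies outside \(\Bm(D)\) if and only if, for every ample \(A\), some effective \(\Delta \equiv D + A\) misses \(x\). For pseudoeffective \(D\), this is equivalent to \(\sigma_x(D) = 0\).
\item \(\Bm(D + D^\prime) \subseteq \Bm(D) \cup \Bm(D^\prime)\).
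\item If \(f : X^\prime \to X\) is a morphism of smooth projective varieties, then \(\Bm(f^\ast D) \subseteq f^{-1} \Bm(D)\), with equality when \(f\) is surjective.
\end{enumerate}
\end{proposition}

Our lower bound for \(\Bm\) comes from a familiar observation.

\begin{lemma}
\label{propagate}
Suppose that \(P\) is pseudoeffective and \(\ell\) is an irreducible curve with \(P \cdot \ell = 0\). If \(\ell\) meets \(\Bm(P)\), then \(\ell \subseteq \Bm(P)\).
\end{lemma}
\begin{proof}
Suppose that \(\ell \not\subseteq \Bm(P)\), and fix an ample \(A\). For every \(\epsilon > 0\) there is an effective \(\Delta \equiv P + \epsilon A\) whose support does not contain \(\ell\). For any \(x \in \ell\) we then have
\[
\sigma_x(P + \epsilon A) \leq \mult_x \Delta \leq \Delta \cdot \ell = \epsilon A \cdot \ell.
\]
Thus \(\sigma_x(P) = 0\), and \(\ell\) is disjoint from \(\Bm(P)\).
\end{proof}

The upper bound comes from the next lemma. It is an algebraic form of the standard method of gluing plurisubharmonic weights by taking their maximum, used for example in~\cite{collinstosatti}.

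\begin{lemma}
\label{glue}
Suppose that \(P \equiv P_1 + M\), and that \(N \subsetneq X\) is a closed subset containing \(\Bm(P)\). If \(M\) has nonnegative degree on every curve in \(N\), then \(\Bm(P) \subseteq \Bm(P_1)\).
\end{lemma}
\begin{proof}
Fix \(x \notin \Bm(P_1)\). Let \(A\) be any ample divisor for which \(P + A\) is a \(\Q\)-divisor. Choose an ample \(A_1\) such that \(A - A_1\) is ample and \(P_1 + A_1\) is a \(\Q\)-divisor. For sufficiently divisible \(k\), the base ideal \(\mathfrak b\) of \(\abs{k(P+A)}\) has its zero locus in \(N\), and some \(\Theta \in \abs{k(P_1 + A_1)}\) misses \(x\).

Let \(\mu : X^\prime \to X\) be the blow-up of the ideal \(\mathfrak c = \mathfrak b + \cO_X(-\Theta)\), and write \(\mathfrak c \, \cO_{X^\prime} = \cO_{X^\prime}(-\Psi)\). Then
\[
\mathfrak b \, \cO_{X^\prime} = \mathfrak b^\prime \cdot \cO_{X^\prime}(-\Psi), \qquad \mu^\ast \Theta = \Theta^\prime + \Psi,
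\]
where \(\mathfrak b^\prime\) is an ideal and \(\Theta^\prime\) is an effective Cartier divisor disjoint from the zero locus \(V(\mathfrak b^\prime)\).

We claim that \(P^\prime = k \mu^\ast(P+A) - \Psi\) is nef. It is globally generated outside \(V(\mathfrak b^\prime)\), so we need only consider curves \(\Gamma \subseteq V(\mathfrak b^\prime)\). Such a curve is disjoint from \(\Theta^\prime\), so \(\Psi \cdot \Gamma = \mu^\ast \Theta \cdot \Gamma\). Since \(\mu(\Gamma) \subseteq N\), we obtain
\[
P^\prime \cdot \Gamma = k \, \mu^\ast(M + A - A_1) \cdot \Gamma \geq 0.
\]

The divisor \(-\Psi\) is \(\mu\)-ample, so \(\mu^\ast A - \delta \Psi\) is ample for small \(\delta > 0\). By the claim, \(\mu^\ast(P + 2A) - (\delta + 1/k)\Psi\) is ample as well. The ideal \(\mathfrak c\) is trivial near \(x\), so \(\mu^{-1}(x)\) is a single point, not on \(\Psi\). Represent this ample class by an \(\R\)-linearly equivalent effective divisor missing \(\mu^{-1}(x)\), add \((\delta + 1/k)\Psi\), and push forward. The result is an effective divisor in the class \(P + 2A\) which misses \(x\). Since \(A\) can be arbitrarily small, \(x \notin \Bm(P)\).
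\end{proof}

We will also use Nagata's conjecture, proved in~\cite{openai}. An exposition is given in~\cite{tevelev}, and the formal verification of the proof is discussed in~\cite{eckl}.

\begin{theorem}[\cite{openai}]
\label{nagata}
Let \(p_1, \ldots, p_r\) be very general points of \(\P^2\), with \(r \geq 10\). Every plane curve \(\Gamma\) satisfies \(\sum_i \mult_{p_i} \Gamma < \sqrt r \, \deg \Gamma\).
\end{theorem}

In particular, \(\sqrt r \, \eta - e\) is nef on the blow-up of these points, where \(\eta\) is the class of a line and \(e\) is the sum of the exceptional curves.

\section{An eigendivisor on a threefold}
\label{threefold}

We need a version of the threefold example of~\cite{jdlbminus} with two additional features: the divisor must be defined over a quadratic field, and infinitely many of its base curves must meet one fixed curve. We obtain it from a pencil of K3 surfaces of Wehler type. The involutions below are the standard ones; see~\cite{cantatoguiso}.

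Let \(x_1, x_2, x_3\) be the coordinates on \((\P^1)^3\). A \emph{line of type \(i\)} is a fiber of the projection \((\P^1)^3 \to (\P^1)^2\) which forgets \(x_i\). Let \(C = \{x_2 = x_3 = 0\}\), a line of type \(1\).

\begin{lemma}
\label{pencil}
There is a smooth rational hypersurface \(Y \subset (\P^1)^3 \times \P^1\) of degree \((2,2,2,1)\) whose fibers \(Y_t\) over the last factor have the following properties.
\begin{enumerate}
\item \(Y_0\) is smooth, and \(C\) is the only line that it contains.
\item There are only finitely many pairs consisting of a fiber \(Y_t\) and a line in it.
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(u_0 = x_2 v_2 + x_3 v_3\) be a general form of degree \((2,2,2)\) vanishing on \(C\). Its zero locus is smooth away from \(C\) by Bertini's theorem. It is smooth along \(C\) because \(v_2\vert_C\) and \(v_3\vert_C\) have no common zero. The lines disjoint from \(C\) move in two-dimensional families, and each imposes three conditions on \(u_0\). The remaining lines, other than \(C\), move in one-dimensional families, and each imposes two conditions. Hence \(C\) is the only line on which \(u_0\) vanishes.

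Let \(u_1\) be a general form of degree \((2,2,2)\), and define \(Y\) by \(u_0 + t u_1 = 0\). This is the blow-up of \((\P^1)^3\) along the smooth curve \(u_0 = u_1 = 0\). The pairs consisting of a line and a parameter \(t \neq 0\) form three-dimensional families, and each pair imposes three conditions on \(u_1\). This gives (2).
\end{proof}

Write \(H_1, H_2, H_3, F\) for the classes of the fibers of the four projections \(Y \to \P^1\). The map \(p_i : Y \to (\P^1)^3\) which forgets \(x_i\) is a finite double cover away from finitely many lines of type \(i\). Its covering involution \(s_i\) is an automorphism of the complement of these lines, and it preserves each \(Y_t\). In particular \(s_i\) is a pseudoautomorphism, so that pullback by these maps is compatible with composition. If \(\{i,j,k\} = \{1,2,3\}\), then \(s_i^\ast\) fixes \(H_j\), \(H_k\) and \(F\), while
\[
s_i^\ast H_i = p_i^\ast p_{i\ast} H_i - H_i = -H_i + 2H_j + 2H_k + F.
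\]

Set \(\phi = s_3 \circ s_2 \circ s_1\) and \(h_i = H_i + \frac12 F\). Then \(s_i^\ast h_i = -h_i + 2h_j + 2h_k\), and so
\begin{align*}
\phi^\ast h_1 &= -h_1 + 2h_2 + 2h_3, \\
\phi^\ast h_2 &= -2h_1 + 3h_2 + 6h_3, \\
\phi^\ast h_3 &= -6h_1 + 10h_2 + 15h_3.
\end{align*}
Consider the integral classes
\[
R = h_1 + 2h_2 + h_3 = H_1 + 2H_2 + H_3 + 2F, \qquad J = h_3 - h_1 = H_3 - H_1.
\]
The class \(R\) is very ample. We have \(\phi^\ast R = 9R + 20J\) and \(\phi^\ast J = 4R + 9J\), so the classes \(R \pm \sqrt5 J\) are eigenvectors with eigenvalues \(9 \pm 4\sqrt5\). Put \(\lambda = 9 + 4\sqrt5\) and
\begin{equation}
\label{defd}
D = 2\sqrt5 \, R + 10 J = \lim_{n \to \infty} 4\sqrt5 \, \lambda^{-n} (\phi^n)^\ast R.
\end{equation}

\begin{lemma}
\label{dsmall}
The class \(D\) is pseudoeffective, but \(D - \epsilon R\) is not pseudoeffective for any \(\epsilon > 0\). The locus \(\Bm(D)\) is contained in a countable union of curves.
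\end{lemma}
\begin{proof}
Pseudoeffectivity follows from \eqref{defd}. The base locus of \(\abs{(\phi^n)^\ast R}\) lies in the indeterminacy locus of \(\phi^n\), which has dimension at most \(1\). For any ample \(A\) and large \(n\), the class \(D + A\) is the sum of an ample class and a positive multiple of \((\phi^n)^\ast R\). So \(\Bm(D)\) lies in the union of these indeterminacy loci (compare~\cite{bayraktar}).

A general fiber \(Y_t\) contains no lines, so \(\phi\) is an automorphism of a neighborhood of it. By \eqref{defd}, \(D\vert_{Y_t}\) is nef. Hence \(\Delta \cdot D \cdot F \geq 0\) for every effective \(\Delta\), and therefore for every pseudoeffective \(\Delta\). Since \(H_i^2 = 0\) and \(H_i \cdot H_j \cdot F = 2\) for \(i \neq j\), we have
\[
R^2 \cdot F = 20, \qquad R \cdot J \cdot F = 0, \qquad J^2 \cdot F = -4.
\]
Thus \(D^2 \cdot F = 0\), and \((D - \epsilon R) \cdot D \cdot F = -40\sqrt5 \, \epsilon < 0\).
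\end{proof}

\begin{lemma}
\label{dlarge}
The locus \(\Bm(D)\) contains infinitely many rational curves of \(Y_0\).
\end{lemma}
\begin{proof}
Since \(Y_0\) is a K3 surface, each \(s_i\) restricts to an automorphism \(\bar s_i\) of \(Y_0\). Let \(\psi = \bar s_3 \circ \bar s_2 \circ \bar s_1\), and set \(C_n = \psi^{-n}(C)\) for \(n \geq 0\). We first show that these curves are distinct.

On \(Y_0\) we have \(C^2 = -2\), \(C \cdot H_1 = 1\), and \(C \cdot H_2 = C \cdot H_3 = 0\). The intersection matrix of \(H_1, H_2, H_3, C\) has determinant \(-28\), so these classes span a space \(V\) of signature \((1,3)\). The double covers \(Y_0 \to (\P^1)^2\) which forget \(x_2\) and \(x_3\) are finite. Pushing forward and pulling back along them gives
\begin{align*}
\bar s_2^\ast H_2 &= 2H_1 - H_2 + 2H_3, & \bar s_2^\ast C &= H_3 - C, \\
\bar s_3^\ast H_3 &= 2H_1 + 2H_2 - H_3, & \bar s_3^\ast C &= H_2 - C.
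\end{align*}
The cover which forgets \(x_1\) contracts only \(C\). Hence \(\bar s_1^\ast C = C\), and \(H_1 + \bar s_1^\ast H_1 + kC = 2H_2 + 2H_3\) for some \(k\). Intersecting with \(C\) gives \(k = 1\). It follows that \(\psi^\ast\) preserves \(V\), and its matrix in the basis \(H_1, H_2, H_3, C\) is
\[
\left( \begin{array}{rrrr}
-1 & -2 & -6 & -2 \\
2 & 3 & 10 & 3 \\
2 & 6 & 15 & 5 \\
-1 & -2 & -6 & -1
\end{array} \right).
\]
This gives \(C_2 \equiv -32H_1 + 52H_2 + 84H_3 - 33C\), so \(C \cdot C_2 = 34\) and \((C + C_2)^2 = 64\). If \(C\) were periodic, a power of \(\psi^\ast\) would fix \(C + C_2\) and act as an isometry of its orthogonal complement in \(V\), which is negative definite. All eigenvalues of the matrix would then have modulus \(1\). This is impossible, since its trace is \(16\).

We now show by induction that \(C_n \subseteq \Bm(D)\). For \(n = 0\), we have \(D \cdot C = 2\sqrt5 - 10 < 0\). Let \(n \geq 1\), and suppose that some point \(y \in C_n \setminus C\) lies outside \(\Bm(D)\). Since \(C\) is the only line in \(Y_0\), the map \(\phi\) is a local isomorphism of \(Y\) at \(y\), and \(\phi(y) = \psi(y) \in C_{n-1}\). For every \(\epsilon > 0\) there is an effective \(\Delta \equiv D + \epsilon R\) which misses \(y\). Its strict transform \(\phi_\ast \Delta \equiv \lambda^{-1} D + \epsilon \phi_\ast R\) misses \(\phi(y)\). Given an ample \(A\), the class \(A - \epsilon \phi_\ast R\) is ample for small \(\epsilon\), so \(\phi(y) \notin \Bm(D)\). This contradicts the inductive hypothesis.

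Thus \(\Bm(D)\) contains \(C_n \setminus C\), a dense open subset of \(C_n\). Being a countable union of closed sets, it contains \(C_n\).
\end{proof}

Let \(Q = \P^1 \times \P^1\), and let \(q = (x_2, t) : Y \to Q\). Choose a very general point \(o\) of the curve \(\{t = 0\} \subset Q\), and set \(Z = q^{-1}(o)\). This is a very general fiber of the genus one fibration \(x_2 : Y_0 \to \P^1\). As \(Y_0\) is smooth, \(q\) is smooth along \(Z\).

\begin{proposition}
\label{countable}
The set \(Z \cap \Bm(D)\) is countably infinite.
\end{proposition}
\begin{proof}
A very general \(Z\) is not among the countably many curves of Lemma~\ref{dsmall}, so the set is countable. Only finitely many rational curves lie in fibers of \(x_2 : Y_0 \to \P^1\), so all but finitely many of the curves of Lemma~\ref{dlarge} meet \(Z\). The points lying on two of these curves form a countable set, which a very general \(Z\) avoids. Hence the set is infinite.
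\end{proof}

\section{Main example}
\label{examplesect}

Set
\[
a = 2\sqrt5 - 1, \qquad b = 20 - 2\sqrt5, \qquad L_Y = 20R + 10J.
\]
The class \(L_Y\) is integral. The construction rests on the three identities
\begin{equation}
\label{identities}
a + b = 19, \qquad b = \sqrt{20} \, a, \qquad D = L_Y - bR.
\end{equation}

We begin with an auxiliary threefold \(W\). Blow up the point \((o, \infty)\) of \(Q \times \P^1\), and then blow up \(20\) very general points of the exceptional plane. We use the following notation on \(W\).
\begin{itemize}
\item \(p : W \to Q\) is the projection, and \(\xi\) is the class of a fiber of \(W \to \P^1\).
\item \(B\) is the strict transform of the exceptional plane, and \(G_W\) is the sum of the other \(20\) exceptional divisors.
\item \(\ell\) is the strict transform of \(\{o\} \times \P^1\). It meets \(B\) transversely in one point and is disjoint from \(G_W\).
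\end{itemize}
The surface \(B\) is the blow-up of \(\P^2\) at \(20\) very general points. With \(\eta\) and \(e\) as in Section~\ref{prelims}, we have
\[
G_W\vert_B = e, \qquad B\vert_B = -\eta - e.
\]
By Theorem~\ref{nagata} and \eqref{identities}, the class \(\Lambda = b\eta - ae\) is nef on \(B\), and \(\Lambda^2 = 0\).

Since \(q\) is smooth along \(Z\), the fiber product \(Y \times_Q W\) is a smooth fourfold. It is obtained from \(Y \times \P^1\) by blow-ups over \(Z \times \{\infty\}\). Choose a smooth surface in the very ample class \(R\), again denoted \(R\), which meets \(Z\) transversely and avoids the countable set \(Z \cap \Bm(D)\). Let \(X\) be the blow-up of \(Y \times_Q W\) along \(R \times \{0\}\). It is a smooth projective rational fourfold, with projections
\[
f : X \to Y, \qquad g : X \to W.
\]

Let \(T\) be the exceptional divisor over \(R \times \{0\}\). Let \(S\) and \(R^\prime\) be the strict transforms of \(Y \times \{0\}\) and \(R \times \P^1\). The map \(f\) identifies \(S\) with \(Y\), and
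\begin{equation}
\label{relations}
S\vert_S = -R, \qquad g^\ast \xi = S + T, \qquad f^\ast R = R^\prime + T.
\end{equation}
Set \(E = g^\ast B \cong Z \times B\) and \(G = g^\ast G_W\); both are disjoint from \(S\). For \(z \in Z\), let \(\ell_z \subset X\) be the strict transform of \(\{z\} \times \P^1\). These curves lie on the smooth surface \(\Pi = g^{-1}(\ell)\), which is the blow-up of \(Z \times \P^1\) at the finitely many points \((R \cap Z) \times \{0\}\). We have
\begin{equation}
\label{degrees}
E \cdot \ell_z = 1, \qquad G \cdot \ell_z = 0, \qquad
S \cdot \ell_z = \begin{cases} 1 & \text{if } z \notin R, \\ 0 & \text{if } z \in R. \end{cases}
\end{equation}

The Cartier divisor of Theorem~\ref{main} is
\[
L = f^\ast L_Y + 19(S - G),
\]
and its positive part will turn out to be
\[
P = L - aS - bE = f^\ast L_Y + b(S - E) - 19G.
\]

\begin{lemma}
\label{rough}
The divisors \(P\) and \(L\) are big, and \(\Bm(P) \subseteq S \cup E \cup \Pi\).
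\end{lemma}
\begin{proof}
Let \(H\) be the class of \(\cO_Q(1,1)\), so that \(q^\ast H = H_2 + F\). The class
\[
A = L_Y - 19 q^\ast H = 10H_1 + 21H_2 + 30H_3 + 21F
\]
is ample on \(Y\). Since \(a + b = 19\), we may write
\[
P = f^\ast A + 19 \, g^\ast(p^\ast H - B - G_W) + bS + aE.
\]
The members of \(\abs{H}\) through \(o\) generate the ideal of \(o\), and the inverse image of this ideal on \(W\) is \(\mathcal I_\ell \cdot \cO_W(-B - G_W)\). Hence the base locus of \(\abs{p^\ast H - B - G_W}\) lies in \(\ell\). This gives the asserted inclusion.

By \eqref{relations},
\[
f^\ast A + \epsilon S = f^\ast(A - \epsilon R) + \epsilon g^\ast \xi + \epsilon R^\prime.
\]
For small \(\epsilon > 0\), this is the sum of an effective divisor and the pullback of an ample class from \(Y \times \P^1\). It is therefore big, and so are \(P\) and \(L\).
\end{proof}

\begin{lemma}
\label{thresholds}
Every effective \(\R\)-divisor \(\Delta \equiv L\) satisfies \(\Delta \geq aS + bE\). Consequently,
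\[
\Bm(L) = S \cup E \cup \Bm(P) \qquad \text{and} \qquad N_\sigma(L) = aS + bE + N_\sigma(P).
\]
\end{lemma}
\begin{proof}
Let \(\alpha = \mult_S \Delta\). The restriction of \(\Delta - \alpha S\) to \(S\) is effective, and its class is
\[
L_Y - (19 - \alpha) R = D + (\alpha - a) R.
\]
Lemma~\ref{dsmall} shows that \(\alpha \geq a\).

Let \(\beta = \mult_E \Delta\). The restriction of \(\Delta - \beta E\) to a general fiber \(\{z\} \times B\) of \(E \to Z\) is effective, and its class is
\[
-19e + \beta(\eta + e) = \Lambda + (\beta - b)(\eta + e).
\]
Intersecting with the nef class \(\Lambda\) gives \((\beta - b)(b + 20a) \geq 0\), so \(\beta \geq b\).

Subtracting \(aS + bE\) is thus a bijection from the effective divisors in the class \(L\) to those in the class \(P\). Both classes are big, so
\[
\sigma_V(L) = \sigma_V(P) + \mult_V(aS + bE)
\]
for every irreducible \(V \subset X\). The two formulas follow.
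\end{proof}

We can now compute the diminished base locus.

\begin{proof}[Proof of Theorem~\ref{main}]
Let \(\Sigma = Z \cap (\Bm(D) \cup R)\). This set is countably infinite by Proposition~\ref{countable}.

We first show that \(\ell_z \subseteq \Bm(P)\) for every \(z \in \Sigma\). If \(z \in R\), then \(P \cdot \ell_z = -b < 0\) by \eqref{degrees}. Otherwise \(z \in \Bm(D)\), and \(P \cdot \ell_z = 0\). Since
\[
P\vert_S = L_Y - bR = D,
\]
Proposition~\ref{basic}(3), applied to the inclusion of \(S\), shows that the point \(\ell_z \cap S\) lies in \(\Bm(P)\). Lemma~\ref{propagate} then gives \(\ell_z \subseteq \Bm(P)\).

For the upper bound, consider the class \(M = b(\xi - B) - 19G_W\) on \(W\). By \eqref{identities} and \eqref{relations},
\[
P \equiv (f^\ast D + bR^\prime) + g^\ast M.
\]
The map \(g\) sends \(S\), \(\Pi\) and \(E\) into \(Q \times \{0\}\), \(\ell\) and \(B\) respectively, and
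\[
M\vert_{Q \times \{0\}} = 0, \qquad M \cdot \ell = 0, \qquad M\vert_B = b(\eta + e) - 19e = \Lambda.
\]
So \(g^\ast M\) has nonnegative degree on every curve in \(N = S \cup E \cup \Pi\). By Lemma~\ref{rough}, \(N\) contains \(\Bm(P)\). We may therefore apply Lemma~\ref{glue}, which together with Proposition~\ref{basic} yields
\begin{equation}
\label{upper}
\Bm(P) \subseteq N \cap \left( f^{-1} \Bm(D) \cup R^\prime \right).
\end{equation}
Since \(R\) avoids \(Z \cap \Bm(D)\), the intersection of \(\Pi\) with \(f^{-1} \Bm(D) \cup R^\prime\) is exactly \(\bigcup_{z \in \Sigma} \ell_z\). Combining the two bounds with Lemma~\ref{thresholds}, we obtain
\[
\Bm(L) = S \cup E \cup \bigcup_{z \in \Sigma} \ell_z.
\]
The right side of \eqref{upper} contains neither \(S\) nor \(E\), so it contains no divisor. Hence \(N_\sigma(P) = 0\) and \(N_\sigma(L) = aS + bE\).

Since \(\Sigma\) is infinite, the closure of \(\Bm(L)\) contains \(\Pi\). Since \(\Sigma\) is countable, \(\Bm(L)\) itself does not contain \(\Pi\).
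\end{proof}

Note that \(L \cdot \ell_z = 19\) for all but finitely many \(z\). These curves are in \(\Bm(L)\) although \(L\) is positive on them, which is how the example avoids the difficulty described in the introduction.

\begin{proof}[Proof of Corollary~\ref{codimtwo}]
Let \(\mu : X^\prime \to X\) be the blow-up along the smooth surface \(\Pi\). By Proposition~\ref{basic}(3), \(\Bm(\mu^\ast L) = \mu^{-1} \Bm(L)\). The surfaces \(\mu^{-1}(\ell_z)\), for \(z \in \Sigma\), are irreducible components of this locus. For \(n > 4\), take \(\mu^\ast L \boxtimes \cO(1)\) on \(X^\prime \times \P^{n-4}\). Applying Proposition~\ref{basic} to the first projection and to the slices \(X^\prime \times \{y\}\) shows that its diminished base locus is \(\Bm(\mu^\ast L) \times \P^{n-4}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nozd}]
Since \(\mu^\ast L\) is big, every effective divisor in its class contains \(N_\sigma(\mu^\ast L)\). As in Lemma~\ref{thresholds}, this gives
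\[
\mu^{-1} \Bm(L) = \Bm(\mu^\ast L) = \Supp N_\sigma(\mu^\ast L) \cup \Bm(P_\sigma(\mu^\ast L)).
\]
If the last term were closed, then \(\Bm(L)\) would be closed, because \(\mu\) is proper and surjective. This proves (1). For (2), the zero loci of the ideals \(\mathcal J(\lVert kL \rVert)\) form an increasing sequence of closed sets whose union is \(\Bm(L)\)~\cite[\S 2]{elmnp}.
\end{proof}

\section{A general set-up}
\label{generalsetup}

The dynamics of Section~\ref{threefold} played no part in Section~\ref{examplesect} beyond providing the class \(D\). At the cost of one dimension, the same construction transfers a codimension \(2\) slice of the diminished base locus from a quadratic irrational class to a big line bundle.

\begin{theorem}
\label{transfer}
Let \(q : Y \to Q\) be a morphism from a smooth projective variety to a smooth projective surface, smooth along a connected fiber \(Z\). Suppose that
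\[
D = D_0 + \sqrt d \, R_0
\]
is pseudoeffective but not big, where \(D_0\) is a \(\Q\)-divisor, \(R_0\) is an ample \(\Q\)-divisor, and \(d\) is a positive integer. Then there are a very ample divisor \(R \subset Y\), which may be chosen general in its linear series, a smooth projective compactification \(X\) of \(U = (Y \setminus R) \times \C^\ast\), and a big Cartier divisor \(L\) on \(X\) such that
\[
\Bm(L) \cap U = \big( (Z \cap \Bm(D)) \setminus R \big) \times \C^\ast.
\]
\end{theorem}
\begin{proof}
Fix a very ample class \(H\) on \(Q\). Choose an integer \(k\) so large that \(r = k^2 d \geq 10\) and \(D_0 + kdR_0\) is ample. For a positive integer \(m\), set
\[
R = mR_0, \qquad L_Y = km(D_0 + kdR_0), \qquad a = \sqrt r - 1, \qquad b = r - \sqrt r.
\]
Then
\[
a + b = r - 1, \qquad b = \sqrt r \, a, \qquad kmD = L_Y - bR.
\]
If \(m\) is sufficiently large and divisible, then \(L_Y\) is integral, \(R\) is very ample, and \(L_Y - (r-1)q^\ast H\) is ample. Since \(D\) is not big, \(kmD - \epsilon R\) is not pseudoeffective for any \(\epsilon > 0\).

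Now repeat the construction of Section~\ref{examplesect} with \(r\), \(r-1\) and \(kmD\) in place of \(20\), \(19\) and \(D\). The properties just listed are the only ones used in Lemmas~\ref{rough} and~\ref{thresholds} and in the inclusion \eqref{upper}. They also suffice for the inclusion \(\ell_z \subseteq \Bm(P)\) when \(z \in (Z \cap \Bm(D)) \setminus R\). Restricting these bounds to \(U\), which is disjoint from \(S\), \(E\) and \(R^\prime\), gives the result.
\end{proof}

\begin{remark}
It may help to explain why Nagata's theorem is used instead of the classical sources of irrational multiplicities, such as~\cite{cutkosky} and~\cite{kuronya}. Suppose that a multiplicity is determined by the point where a rational line enters the positive cone of a surface, moving in the direction of an ample class. It is then the larger root of a rational quadratic polynomial, and two irrational numbers of this kind never have rational sum. In our example \(a\) is a larger root. On \(B\), however, the direction is \(\eta + e\), which has square \(-19\). This makes \(b\) a smaller root, and allows the irrational parts of \(a\) and \(b\) to cancel.
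\end{remark}

\begin{remark}
On a surface \(\Bm\) is always closed, so over \(\C\) the only dimension not decided by Theorem~\ref{main} and Corollary~\ref{codimtwo} is \(3\). Theorem~\ref{transfer} cannot settle that case, since it would need a non-closed locus on a surface as its input. Nor does our example decide whether nefness of a line bundle is an open condition in complex projective families, the other problem for which~\cite{jdlbminus} gives a counterexample with real coefficients.
\end{remark}

\end{document}
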